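\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}[section]
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Contact discontinuities without axial symmetry]{Contact discontinuities for 3-D subsonic flows without axial symmetry: stability with swirl and nonexistence without swirl}
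\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Euler system in an infinitely long nozzle $r<R(x,\theta)$ with no symmetry. The incoming flow consists of two coaxial irrotational subsonic streams separated by a contact discontinuity. If the outer stream swirls and the dispersion relation satisfies a sign condition, then every small perturbation of the wall gives a unique nearby solution with a contact discontinuity $r=g_D(x,\theta)$. We verify the condition in two explicit ranges, which contain arbitrarily weak swirl and arbitrarily large swirl angles. Downstream, the solution may carry helical waves that never decay. If there is no swirl and the two Mach numbers differ, then a generic small perturbation of the wall admits no nearby solution.
\end{abstract}
\maketitle

\section{Introduction}
The density $\rho$, velocity $\bu$ and pressure $p$ of an ideal polytropic gas in steady inviscid motion in $\R^3$ obey the Euler system
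\begin{equation}\label{Euler}
\dv(\rho\bu)=0,\qquad \dv(\rho\bu\otimes\bu)+\nabla p=\mathbf 0,\qquad \dv(\rho\bu B)=0.
\end{equation}
For a fixed $\gamma>1$, the Bernoulli function, the entropy and the sound speed are
\[
B=\frac12|\bu|^2+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac p{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}\rho}.
\]
Suppose that a $C^1$ surface with unit normal $\mathbf n$ splits a domain into two parts, labelled $-$ and $+$. We write $[F]=F^--F^+$ for the jump across it.

\begin{definition}\label{def-cd}
We call $\mathbf U=(\rho,\bu,p)$ a solution of \eqref{Euler} with a \emph{contact discontinuity} on this surface if
\begin{itemize}
\item[(i)] in each part, $\mathbf U$ is $C^1$ up to the surface, solves \eqref{Euler}, and has $\rho,p>0$;
\item[(ii)] $\bu^\pm\cdot\mathbf n=0$ and $[p]=0$ on the surface.
\end{itemize}
\end{definition}
The relations (ii) are the Rankine--Hugoniot conditions for a surface that the gas does not cross. Hence $\mathbf U$ solves \eqref{Euler} in the sense of distributions.

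A basic question is whether a subsonic contact discontinuity survives a small deformation of the nozzle. In two dimensions it does, by a theorem of Bae \cite{Bae}. The planar theory now covers rotational flows \cite{BP2} and large data \cite{CHWX,CDY}. In three dimensions, axisymmetric solutions were constructed by Bae and Park \cite{BP3} around a core at rest, by Weng and Zhang \cite{WZ} in a finite cylinder, and by Park \cite{Park} with two moving phases. Bae and Yoon \cite{BY}, whose paper is our starting point, allowed a perturbed wall and a swirling background. They proved existence and downstream flattening under an upper bound on the swirl.

All these problems have two independent variables. Without symmetry, the stability of contact discontinuities has been studied for supersonic flow by Wang and Yu \cite{WY}. Non-symmetric toroidal equilibria with sheets were built in \cite{BL,ELP}, where the outer boundary comes out of the construction. For subsonic flow in a given nozzle, one can insert a contact discontinuity into a smooth potential flow \cite{DXY} by the substitution principle of Munk and Prim \cite{MP}. The two sides then have the same flow direction and Mach number, and no free boundary problem arises. We know of no previous result for non-symmetric nozzles when the direction or the Mach number jumps.

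This paper treats that case for two coaxial streams. The answer differs from the axisymmetric one in three ways.
\begin{itemize}
\item[(1)] Without swirl, the three-dimensional analogue of Bae's theorem is false. A generic small bump on the wall leaves no solution near the background (Theorem~\ref{thm-non}).
\item[(2)] Swirl restores existence and uniqueness, with no symmetry of the wall, under a sign condition (Theorem~\ref{thm-main}(a)). Apart from a discrete set of core Mach numbers, any nonzero swirl below an explicit bound suffices. If the core is fast enough, every swirl angle is allowed (Proposition~\ref{prop-S}).
\item[(3)] The contact discontinuity need not flatten downstream, however weak the swirl (Theorem~\ref{thm-main}(c)).
\end{itemize}

Swirl enters through the linearized equation for the interface. Its principal symbol at a tangential frequency $\mathbf k$ is comparable to $\{(\bu^-\cdot\mathbf k)^2+(\bu^+\cdot\mathbf k)^2\}/|\mathbf k|$, which is elliptic exactly when the two velocities are not parallel. Non-collinearity is used in a related way for plasma--vacuum interfaces \cite{Tra} and in \cite{WY}. On the other hand, the centrifugal force creates finitely many standing helical waves. When they are present, the linearized operator has no bounded inverse in H\"older spaces on the nozzle.

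We therefore truncate the nonlinearity, as in center manifold theory \cite{FS,Mielke}, and solve in a space that allows growth downstream. We then show that the truncation is never active. To do so we combine the fluxes of axial and angular momentum into a conserved quantity that is definite on the waves. This is a helical version of the flow force of Benjamin and Lighthill \cite{BenL}. The nonexistence proof uses the momentum equation twice: first to compare a hypothetical solution with the linear one, although ellipticity is lost, and then to obtain a quadratic obstruction.

Our background is not that of \cite{BY}. Here the core moves, each layer is irrotational, and the data are given at $x=-\infty$, as in \cite{Bae}. With a core at rest the symbol above is not elliptic, and we do not treat that case. We also do not claim that the sign condition is necessary.

Section~\ref{sec-main} states the problem and the results. Section~\ref{sec-ref} reduces the problem to a system on a fixed domain. Section~\ref{sec-lin} treats the dispersion relation, the linearized system and the conserved flux. Both theorems are proved in Section~\ref{sec-proof}.

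\section{Main theorems}\label{sec-main}
Write $\mathbf x=(x,r\cos\theta,r\sin\theta)$ with $\theta\in\mathbb T=\R/2\pi\mathbb Z$, and let $\be_x,\be_r,\be_\theta$ be the associated frame. Fix $a\in(0,1)$ and set
\[
\Omega^-=\{r<a\},\qquad \Omega^+=\{a<r<1\},\qquad \Omega=\Omega^-\cup\Omega^+,\qquad \Gamma=\{r=a\}.
\]
We begin with the background state. Fix $\rho^\pm,u^\pm,p_*>0$ and $\kappa\in\R$, and put
\[
\bu_0^-=u^-\be_x,\qquad \bu_0^+=u^+\be_x+\frac\kappa r\be_\theta .
\]
Let $S^\pm,B^\pm$ be the entropy and Bernoulli function of the state $(\rho^\pm,\bu_0^\pm|_{r=a},p_*)$. Define $\rho_0^\pm(r)$ and $p_0^\pm(r)$ near $\overline{\Omega^\pm}$ by inserting $\bu=\bu_0^\pm$ into
\begin{equation}\label{Ber}
\rho=\Big(\frac{\gamma-1}{\gamma S^\pm}\big(B^\pm-\tfrac12|\bu|^2\big)\Big)^{1/(\gamma-1)},\qquad p=S^\pm\rho^\gamma .
\end{equation}
For a curl-free velocity, \eqref{Ber} and the mass equation imply the rest of \eqref{Euler}. Thus the states $\mathbf U_0^\pm=(\rho_0^\pm,\bu_0^\pm,p_0^\pm)$ form a solution with a contact discontinuity on $\Gamma$. We drop the sign $\pm$ from formulas meant in each layer, and write $u_0$ for the piecewise constant $u^\pm$ and $c_0(r)$ for the background sound speed. Set
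\[
M_\pm=\frac{u^\pm}{c_0^\pm(a)},\qquad M_\theta=\frac{\kappa}{a\,c_0^+(a)},\qquad \omega=\frac{\kappa}{a^2u^+}=\frac{M_\theta}{aM_+}.
\]
We always assume $M_-<1$ and $M_+^2+M_\theta^2<1$. Since $|\bu_0^+|$ does not increase with $r$, the background is then subsonic everywhere.

For $(k,m)\in\R\times\mathbb Z$ with $(k,m)\ne(0,0)$, put
\begin{equation}\label{lam}
\begin{gathered}
\tau(r)=\bu_0\cdot\Big(k\be_x+\frac mr\be_\theta\Big),\qquad Q(r)=k^2+\frac{m^2}{r^2}-\frac{\tau^2}{c_0^2}>0,\\
\lambda^\pm(k,m)=\min_{f(a)=1}\int_{J^\pm}\frac{\rho_0}{\rho^\pm}\big(f'^2+Qf^2\big)r\,dr,
\end{gathered}
\end{equation}
where $J^-=(0,a)$ and $J^+=(a,1)$. The \emph{dispersion function} is
\begin{equation}\label{D}
D(k,m)=M_-^2\frac{k^2}{\lambda^-}+M_+^2\Big(\frac{(k+\omega m)^2}{\lambda^+}-\omega^2\Big).
\end{equation}
The function $D(\cdot,0)$ extends analytically to $k=0$; see the proof of Lemma~\ref{lem-lin}. Let $\cZ\subset\R\times\mathbb Z$ be the zero set of $D$. Our sign condition is:
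\begin{equation}\tag{S}\label{S}
\text{there is $\nu\in\R$ such that }(k+\nu m)\,\partial_kD(k,m)>0\text{ for all }(k,m)\in\cZ .
\end{equation}

\begin{proposition}\label{prop-S}
Let $\kappa\ne0$.
\begin{itemize}
\item[(i)] Fix $a,\gamma,M_+,M_\theta$ with $|M_\theta|\le\frac a2M_+$. Then \eqref{S} holds for all $M_-\in(0,1)$ outside a set that can accumulate only at $0$. If $M_-\le M_+$, then $\cZ$ contains a point $(k,1)$ with $(k+\omega)(k+a^2\omega)\ne0$.
\item[(ii)] If $\sqrt{M_+^2+M_\theta^2}<a^2M_-$, then $\cZ=\emptyset$, and so \eqref{S} holds. The ratio $M_\theta/M_+$ is unrestricted.
\end{itemize}
\end{proposition}

\begin{problem}\label{prob}
Fix $\alpha\in(0,1)$ and $L_0>0$. Let $R\in C^{2,\alpha}(\R\times\mathbb T)$ equal $1$ for $x\le0$ and a constant $R_\infty$ for $x\ge L_0$. Set $\N=\{r<R(x,\theta)\}$ and $\sigma=\|R-1\|_{2,\alpha}$. Find $g_D\in C^{2,\alpha}(\R\times\mathbb T)$ close to $a$, and a flow $\mathbf U$ that is $C^{1,\alpha}$ on the closures of $\N^-=\{r<g_D\}$ and $\N^+=\{g_D<r<R\}$, such that
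\begin{itemize}
\item[(a)] $\mathbf U$ solves \eqref{Euler} with a contact discontinuity on $r=g_D(x,\theta)$;
\item[(b)] $\bu$ is tangent to the wall $r=R(x,\theta)$;
\item[(c)] $\E_{(-\infty,-L)}\to0$ as $L\to\infty$, where for an interval $I$
\[
\E_I=\|g_D-a\|_{2,\alpha,I\times\mathbb T}+\sum_\pm\|\mathbf U-\mathbf U_0^\pm\|_{1,\alpha,\N^\pm\cap\{x\in I\}} .
\]
\end{itemize}
\end{problem}

\begin{convention}
The data are the background state, $\gamma$, $\alpha$ and $L_0$. Constants depend only on the data unless we say otherwise. We write $\mathcal B$ for the Banach space of all $b\in C^{2,\alpha}(\R\times\mathbb T)$ that vanish for $x\notin[0,L_0]$, and $\hat b(k,m)=\frac1{2\pi}\iint b\,e^{-i(kx+m\theta)}dx\,d\theta$.
\end{convention}

\begin{theorem}\label{thm-main}
Assume $\kappa\neq0$ and \eqref{S}. There are $\sigma_1,\delta_1,\mu,C>0$ such that the following hold for $\sigma\le\sigma_1$.
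\begin{itemize}
\item[(a)] (Existence and uniqueness) Problem~\ref{prob} has exactly one solution with $\E_\R\le\delta_1$. It is subsonic and satisfies
\[
\E_\R\le C\sigma,\qquad \E_{(-\infty,-L)}\le C\sigma e^{-\mu L}\quad\text{for }L\ge0 .
\]
\item[(b)] (Asymptotic state) If $\cZ=\emptyset$, then on $\{x>L\}$ the solution lies within $C\sigma e^{-\mu L}$, in the norms defining $\E$, of a cylindrical state in $\{r<R_\infty\}$. This state has the form of the background, with the same $\kappa,S^\pm,B^\pm$.
\item[(c)] (Standing waves) Let $b\in\mathcal B$ satisfy $(k+\omega m)(k+a^2\omega m)\hat b(k,m)\ne0$ for some $(k,m)\in\cZ$. Then there is $C_b>0$ such that, for $R=\sqrt{1+2tb}$ and all small $|t|$,
\[
\limsup_{x\to+\infty}\ \max_\theta|\partial_xg_D(x,\theta)|\ge|t|/C_b .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-non}
Assume $\kappa=0$ and $M_-\ne M_+$. There is an open dense set $\mathcal O\subset\mathcal B$ with the following property. For each $b\in\mathcal O$ there is $\delta>0$ such that, for $R=\sqrt{1+2tb}$ and $0<|t|\le\delta$, Problem~\ref{prob} has no solution with $\E_\R\le\delta$. The set $\mathcal O$ contains every nonzero $b\in\mathcal B$ of the form $h(x)(1+\cos\theta)$.
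\end{theorem}

The neighborhood in Theorem~\ref{thm-non} does not shrink as $t\to0$. Both uniqueness and nonexistence concern solutions of the full system \eqref{Euler}; irrotationality is not assumed. In Proposition~\ref{prop-S}(i) with $M_-\le M_+$, the hypothesis on $b$ in Theorem~\ref{thm-main}(c) holds outside a proper closed subspace of $\mathcal B$.

\section{Reformulation of Problem~\ref{prob} in a fixed domain}\label{sec-ref}

\begin{lemma}\label{lem-pot}
A solution of Problem~\ref{prob} with small $\E_\R$ satisfies \eqref{Ber} and $\bu=\bu_0+\nabla\varphi$ in $\N^\pm$, with $\varphi^\pm$ single-valued. Each layer has the same mass flux as in the background.
\end{lemma}
\begin{proof}
The field $\bu$ is $C^1$ and tangent to $\partial\N^\pm$, and $u_x=\bu\cdot\be_x$ has a positive lower bound. So each streamline stays in its layer and comes from $x=-\infty$. Since $S$ and $B$ are transported, they equal $S^\pm$ and $B^\pm$.

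The momentum equation now reads $\bu\times\curl\bu=\mathbf0$. Hence $\curl\bu=\beta\rho\bu$ with $\beta$ continuous. Taking the divergence gives $\rho\bu\cdot\nabla\beta=0$ in distributions, so $\beta$ is constant along streamlines. By condition (c), $\beta=0$. Finally, the circulation of $\bu-\bu_0$ around the annulus and the two mass fluxes do not depend on $x$, and (c) determines their values.
\end{proof}

Let $T=\bu_0\cdot\nabla$ and $\A=\rho_0(I-c_0^{-2}\bu_0\otimes\bu_0)$. The matrix $\A$ is symmetric and positive definite. Taylor expansion of \eqref{Ber} gives
\begin{equation}\label{Taylor}
\begin{aligned}
\rho\bu&=\rho_0\bu_0+\A\nabla\varphi+O(|\nabla\varphi|^2),\\
p&=p_0-\rho_0T\varphi-\tfrac12\A\nabla\varphi\cdot\nabla\varphi+O(|\nabla\varphi|^3).
\end{aligned}
\end{equation}
Write $g_D^2=a^2+2a\eta$ and $R^2=1+2b$. Choose smooth functions $\chi(r)$ and $\chi_{\rm w}(r)$ with disjoint supports, vanishing near $0$ and equal to $1$ near $a$ and near $1$, respectively. Then
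\[
\Phi(x,r,\theta)=\big(x,\sqrt{r^2+2y},\theta\big),\qquad y=a\chi\eta+\chi_{\rm w}b,
\]
maps $\Omega^\pm$ onto $\N^\pm$. Our unknown is $W=(\nabla\phi,\eta)$, where $\phi=\varphi\circ\Phi$.

Let $\mathbf j=\det(\nabla\Phi)(\nabla\Phi)^{-1}(\rho\bu)\circ\Phi$ be the Piola transform of $\rho\bu$. A \emph{test function} is a pair $v^\pm\in C^1(\overline{\Omega^\pm})$ whose gradients have compact support. The mass equation, the slip conditions and the values of the two mass fluxes are together equivalent to
\begin{equation}\label{mass}
\int_\Omega(\mathbf j-\rho_0\bu_0)\cdot\nabla v=0\quad\text{for all test functions }v .
\end{equation}
The flux conditions are included because $v^\pm$ may take different constant values at the two ends.

Up to terms quadratic in $(\nabla\phi,y,\nabla y)$, we have $\mathbf j-\rho_0\bu_0=\A\nabla\phi+\mathbf d(y)$, where
\[
\mathbf d(y)=\frac1r\partial_r(\rho_0u_0y)\,\be_x-\frac{\rho_0}rTy\,\be_r+\partial_r\Big(\frac{\rho_0\,\bu_0\cdot\be_\theta}{r}\,y\Big)\be_\theta .
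\]
This field is divergence free in each layer, and integration by parts gives
\[
\int_\Omega\mathbf d(y)\cdot\nabla v=\int_\Gamma\eta\,[\rho_0Tv]+\int_{\{r=1\}}b\,\rho_0Tv .
\]
The linear part of $p^+-p^-$ on the interface is $[\rho_0T\phi]+q\eta$, where
\[
q=\partial_rp_0^+(a)=\rho^+\kappa^2/a^3=a\gamma p_*M_+^2\omega^2 .
\]
Accordingly, for $F=(\mathbf F,G)$ we write $\mathcal LW=F$ if
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\int_\Omega(\A\nabla\phi+\mathbf F)\cdot\nabla v+\int_\Gamma\eta\,[\rho_0Tv]=0&&\text{for all test functions }v,\\
&[\rho_0T\phi]+q\eta=G&&\text{on }\Gamma .
\end{aligned}\right.
\end{equation}
The first line implies $\dv(\A\nabla\phi+\mathbf F)=0$ in $\Omega$, together with
\begin{equation}\label{kin}
\rho^\pm(\partial_r\phi^\pm-T^\pm\eta)=-\mathbf F^\pm\cdot\be_r\ \text{ on }\Gamma,\qquad \rho_0\partial_r\phi=-\mathbf F\cdot\be_r\ \text{ on }r=1 .
\end{equation}

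For $n\in\mathbb Z$, let $|W|_n$ be the sum of the $C^{1,\alpha}$ norms of $\nabla\phi^\pm$ and the $C^{2,\alpha}$ norm of $\eta$ over $|x-n|\le2$. Let $|b|_n$ be the $C^{2,\alpha}$ norm of $b$ there, and let $\|F\|$ be the sum of the $C^{1,\alpha}$ norms of $\mathbf F^\pm$ and $G$. For small solutions, $|W|_n$ is comparable to $\E_{(n-2,n+2)}$. By Lemma~\ref{lem-pot}, Problem~\ref{prob} is equivalent near the background to
\begin{equation}\label{nonlin}
\mathcal LW=\cF(W,b),\qquad \lim_{n\to-\infty}|W|_n=0 .
\end{equation}
Here $\cF$ is a smooth pointwise function of $(\nabla\phi,\eta,\nabla\eta,b,\nabla b)$ whose linear part is $F_b=(\mathbf d(\chi_{\rm w}b),0)$. Fix a smooth partition of unity $\zeta_n(x)=\zeta(x-n)$ with $\operatorname{supp}\zeta\subset(-1,1)$. For small arguments,
\begin{equation}\label{quad}
\begin{aligned}
&\|\zeta_nF_b\|\le C|b|_n,\qquad \|\zeta_n(\cF(W,b)-F_b)\|\le C(|W|_n+|b|_n)^2,\\
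&\|\zeta_n(\cF(W,b)-\cF(W',b))\|\le C(|W|_n+|W'|_n+|b|_n)|W-W'|_n .
\end{aligned}
\end{equation}

\section{The linearized free boundary problem}\label{sec-lin}

\subsection{Proof of Proposition~\ref{prop-S}}
We divide the proof into four steps.

\textbf{1.} Set $\xi=1+|k|+|m|$. A trial function supported within distance $O(1/\xi)$ of $r=a$ gives $\lambda^\pm\le C\xi$. Since $\omega\ne0$, the form $k^2+(k+\omega m)^2$ is positive definite. Hence
\begin{equation}\label{ell}
D(k,m)\ge\xi/C\quad\text{for large }\xi .
\end{equation}
We also claim that
\begin{equation}\label{lam-bd}
|m|\le\lambda^-\le m^2+a^2k^2,\qquad \lambda^+\le(1-a^2)(|k|+|m|)^2,
\end{equation}
where the first inequality is strict for $k\ne0$. The bounds on $\lambda^-$ follow from the function $(r/a)^{|m|}$, which is the minimizer when $k=0$.

In $J^+$ put $\varrho=\rho_0/\rho^+$. Then $\varrho'/\varrho=\kappa^2/(r^3c_0^2)\le M_\theta^2a^2/r^3$, so $1\le\varrho\le e^{1/2}<2$. For $m=0$ the bound on $\lambda^+$ follows by taking $f=1$. For $m\ne0$ take $f=a/r$. Then
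\begin{gather*}
\int_a^1\varrho\big(f'^2+Q|_{(k,m)=(0,1)}f^2\big)r\,dr=-\int_a^1\Big(\frac{a^2\varrho}{r^2}\Big)'dr\le1-a^2,\\
\int_a^1\varrho f^2r\,dr\le2a^2\log\frac1a\le1-a^2 .
\end{gather*}
Since $Q$ is a positive quadratic form in $(k,m)$ and $Q\le k^2$ at $m=0$, the triangle inequality gives \eqref{lam-bd}. In particular,
\begin{equation}\label{D0m}
D(0,m)>0\quad\text{for }m\ne0 .
\end{equation}

\textbf{2.} We prove (ii). Let $\Xi=m^2+a^{-2}k^2$. By \eqref{lam-bd} and the Cauchy--Schwarz inequality,
\[
\lambda^-\le\Xi,\qquad \lambda^+\le(1-a^4)\Xi,\qquad \omega^2m^2\le\frac{(k+\omega m)^2}{1-a^4}+\frac{k^2}{a^4}.
\]
Therefore $\Xi D\ge\big(M_-^2-a^{-4}(M_+^2+M_\theta^2)\big)k^2$. This gives $D>0$ for $k\ne0$, and $D(0,0)>0$ in the limit. With \eqref{D0m} we obtain $\cZ=\emptyset$.

\textbf{3.} For (i), a reflection in $\theta$ lets us assume $0<\omega\le\frac12$. Since $D(-k,-m)=D(k,m)$, we only consider $m\ge0$. By \eqref{lam-bd}, $D(k,0)>0$ for all $k$. Let $m\ge1$. If $k\ge0$, then $k+\omega m\ge\omega(k+m)>\omega\sqrt{\lambda^+}$, so $D>0$.

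We show that $D(\cdot,m)$ has at most one critical point in $(-\infty,0]$. Put $\ell=k$ in the inner layer and $\ell=k+\omega m$ in the outer layer, and let $\varrho=1$ in $J^-$. If $f$ is the minimizer in \eqref{lam}, then
\[
\lambda_k=\int\varrho Q_kf^2r\,dr,\qquad \lambda_{kk}\le\int\varrho Q_{kk}f^2r\,dr,
\]
because freezing $f$ gives a function of $k$ that touches $\lambda$ from above. In both layers $Q_k\le0$ for $k\le0$. Moreover,
\[
\Big(\frac{\ell^2}\lambda\Big)_k=\frac{\ell(2\lambda-\ell\lambda_k)}{\lambda^2},\qquad
\Big(\frac{\ell^2}\lambda\Big)_{kk}=\frac2\lambda\Big\{\Big(1-\frac{\ell\lambda_k}\lambda\Big)^2-\frac{\ell^2\lambda_{kk}}{2\lambda}\Big\}.
\]

Suppose $k\le-\omega m$, so that $\ell\le0$. Write $Q=Q_0+Q_1\ell+Q_2\ell^2$, where $Q_0>0\ge Q_1$. Then $2Q-\ell Q_k=2Q_0+Q_1\ell>0$. Thus $2\lambda-\ell\lambda_k>0$, and $\partial_kD<0$.

Suppose $-\omega m\le k\le0$, so that $|\ell|\le m/2$. In the inner layer $Q\ge(1-M_-^2)k^2+m^2$. This gives $0\le\ell\lambda_k/\lambda\le\frac25$ and $\ell^2\lambda_{kk}/(2\lambda)\le\frac15$. In the outer layer $\ell\lambda_k\le0$, $Q_{kk}\le2$ and $Q\ge Q|_{k=0}\ge(1-M_\theta^2)m^2\ge\frac34m^2$. This gives $\ell^2\lambda_{kk}/(2\lambda)\le\frac13$. Hence $\partial_k^2D>0$ on this interval, and the assertion on critical points follows.

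\textbf{4.} Let $d_m=\min_kD(k,m)$ for $m\ge1$. For $k\ne0$, $D$ is strictly increasing in $M_-$. By \eqref{D0m}, each $d_m$ therefore vanishes for at most one value of $M_-$. By \eqref{ell} and the same monotonicity, these values can accumulate only at $0$. Exclude them.

If all $d_m$ are positive, then $\cZ=\emptyset$. Otherwise let $m_*$ be the largest $m$ with $d_m<0$, and choose $\nu$ with $D(-\nu m_*,m_*)<0$. From \eqref{lam} we have $\lambda(sk,sm)\ge s^2\lambda(k,m)$ for $0<s\le1$. Hence $D(-\nu m,m)<0$ for $1\le m\le m_*$. By Step~3, each such $D(\cdot,m)$ has exactly two zeros $k_1<-\nu m<k_2$, and $\partial_kD(k_1,m)<0<\partial_kD(k_2,m)$. This proves \eqref{S}.

Finally, if $M_-\le M_+$, then $D(-\omega,1)=\omega^2(M_-^2/\lambda^--M_+^2)<0$ by \eqref{lam-bd}. So $D(\cdot,1)$ has a zero $k<-\omega$. \qed

\subsection{Solvability of the linearized problem}
We first compute the modes $e^{i(kx+m\theta)}$ with real $(k,m)\neq(0,0)$; here $\kappa$ may vanish. The minimizers $f^\pm$ in \eqref{lam} solve $(r\rho_0f')'=r\rho_0Qf$ and satisfy
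\[
a(f^\pm)'(a)=\mp\lambda^\pm,\qquad (f^+)'(1)=0,\qquad f^+(1)>0 .
\]
For $\mathcal LW=F_b$, the function $\hat\phi$ solves the same equation, with $\hat\phi'=i\tau\hat\eta$ at $r=a$ and $\hat\phi'=i\tau\hat b$ at $r=1$. Since $r\rho_0(\hat\phi'f-\hat\phi f')$ is constant,
\begin{equation}\label{traces}
\hat\phi^-(a)=\frac{ia\tau^-}{\lambda^-}\hat\eta,\qquad
\hat\phi^+(a)=\frac i{\lambda^+}\Big(\frac{\rho_0(1)}{\rho^+}f^+(1)\tau^+(1)\hat b-a\tau^+(a)\hat\eta\Big).
\end{equation}
The second line of \eqref{lin} then becomes
\begin{equation}\label{force}
a\gamma p_*D\,\hat\eta=\frac{\rho_0(1)f^+(1)(u^+)^2}{\lambda^+}(k+\omega m)(k+a^2\omega m)\,\hat b .
\end{equation}

In the rest of this section we assume $\kappa\ne0$ and \eqref{S}. Then $(0,0)\notin\cZ$, all zeros are simple, and $\cZ$ is finite by \eqref{ell}. Each $(k,m)\in\cZ$ gives a solution $W_{km}$ of $\mathcal LW=0$ with $\eta=e^{i(kx+m\theta)}$. Let $\mathbb W$ be the space of real-valued sums $V=\sum_{\cZ}z_{km}W_{km}$, with the norm
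\begin{equation}\label{Vnorm}
\|V\|^2=\pi a^2\gamma p_*\sum_{\cZ}(k+\nu m)\,\partial_kD(k,m)\,|z_{km}|^2 .
\end{equation}
This norm is translation invariant. It is therefore equivalent to $|V|_n$, uniformly in $n$.

\begin{lemma}\label{lem-sch}
If $\mathcal LW=F$ and $\phi^\pm,\eta$ are locally $C^{2,\alpha}$ up to the boundary, then
\[
|W|_n\le C\big(\|F\|_{1,\alpha,\{|x-n|<3\}}+\|W\|_{L^2(\{|x-n|<3\})}\big).
\]
\end{lemma}
\begin{proof}
Normalize $\phi^\pm$ to have mean zero on the slab. Away from $\Gamma$ we use the Schauder estimates for the conormal problem. On $\Gamma$ the operators $T^-=u^-\partial_x$ and $T^+=u^+(\partial_x+\omega\partial_\theta)$ commute. So \eqref{lin} and \eqref{kin} give
\begin{equation}\label{bc}
\begin{aligned}
T^+\partial_r\phi^--T^-\partial_r\phi^+&=T^-(\mathbf F^+\cdot\be_r)/\rho^+-T^+(\mathbf F^-\cdot\be_r)/\rho^-,\\
\rho^-T^-\phi^--\rho^+T^+\phi^+&=G-q\eta .
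\end{aligned}
\end{equation}
Reflect one layer across $\Gamma$, and regard $(\phi^-,\phi^+)$ as a solution of a system of two second order elliptic equations on one side.

We use the local estimate of Agmon, Douglis and Nirenberg \cite[\S9]{ADN}. Under the complementing condition, it bounds the $C^{2,\alpha}$ norm on a half-ball by the following norms on a larger one: the supremum of the solution, the $C^\alpha$ norm of the right-hand side, and the $C^{2-j,\alpha}$ norm of the datum of each boundary condition of order $j\le2$.

To check that condition, freeze the coefficients and fix a tangential frequency $\mathbf k\ne0$. The decaying solutions are $z^\pm e^{i\mathbf k\cdot\mathbf x-n^\pm|r-a|}$, where $\tau^\pm=\bu_0^\pm\cdot\mathbf k$ and $n^\pm=(|\mathbf k|^2-(\tau^\pm/c_0^\pm)^2)^{1/2}$. The homogeneous conditions \eqref{bc} read
\[
\tau^+n^-z^-+\tau^-n^+z^+=0,\qquad \rho^-\tau^-z^--\rho^+\tau^+z^+=0 .
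\]
Their determinant is $-\rho^+(\tau^+)^2n^--\rho^-(\tau^-)^2n^+$. It is nonzero because $\bu_0^\pm$ are not parallel.

Thus $\|\phi\|_{2,\alpha}$ on a slab is bounded by $\|F\|_{1,\alpha}+\|\eta\|_{1,\alpha}+\|\phi\|_0$ on a larger one. Since $T^\pm$ span the tangent plane of $\Gamma$, \eqref{kin} bounds $\|\nabla\eta\|_{1,\alpha}$ by $\|\phi\|_{2,\alpha}+\|F\|_{1,\alpha}$. The usual interpolation on nested slabs replaces the lower order norms by $L^2$ norms.
\end{proof}

\begin{lemma}\label{lem-lin}
There are $\mu>0$ and linear maps $\cS,\cV$ with the following properties.
\begin{itemize}
\item[(i)] If $F\in C^{1,\alpha}$ is supported in $|x-l|\le1$, then $\mathcal L\cS F=F$, $\cV F\in\mathbb W$, $\|\cV F\|\le C\|F\|$, and for all $n$
\[
|\cS F|_n\le Ce^{2\mu(n-l)}\|F\|,\qquad |\cS F-\cV F|_n\le Ce^{-2\mu(n-l)}\|F\| .
\]
\item[(ii)] If $\mathcal LW=0$ and $|W|_n=O(1+|n|)$, then $W\in\mathbb W$.
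\end{itemize}
\end{lemma}
\begin{proof}
\textbf{1.} In each layer write $\phi=\bar\phi(x)+f$, where $\bar\phi$ is the mean over the cross-section, and set $s=\bar\phi'$. After Fourier transformation the unknown is $w=(s^\pm,f^\pm(r))$, where $s=0$ if $m\ne0$ and $\int fr\,dr=0$ if $m=0$. The gradient becomes $\nabla_kw=(s+ikf,f',imf/r)$. Let $\Lambda_kw=[\rho_0\bu_0\cdot\nabla_kw]$ at $r=a$, and take norms in $L^2(r\,dr)$. For complex $k$, the Poincar\'e and trace inequalities give
\[
|s|+\xi\|f\|+\|f'\|\le C\|\nabla_kw\|,\qquad |\Lambda_kw|\le C\xi^{1/2}\|\nabla_kw\| .
\]
The system \eqref{lin} becomes
\begin{equation}\label{modes}
\int(\A\nabla_kw+\hat{\mathbf F})\cdot\overline{\nabla_{\bar k}\tilde w}\,r\,dr+a\hat\eta\,\overline{\Lambda_{\bar k}\tilde w}=0\ \text{ for all }\tilde w,\qquad \Lambda_kw+q\hat\eta=\hat G .
\end{equation}
We have $\|\nabla_kw-\nabla_{\bar k}w\|\le C|\operatorname{Im}k|\,\|\nabla_kw\|$. So the sesquilinear form is uniformly coercive in a strip $|\operatorname{Im}k|\le\mu_0$ that does not depend on $m$. By the Lax--Milgram theorem, the first equation gives $w=w_F+\hat\eta w_1$, where $w_F$ and $w_1$ are holomorphic in $k$ and
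\[
\|\nabla_kw_F\|\le C\|\hat{\mathbf F}\|,\qquad \|\nabla_kw_1\|\le C\xi^{1/2}.
\]
By \eqref{traces} with $\hat b=0$, we have $\Lambda_kw_1+q=-a\gamma p_*D$ for real $(k,m)\ne(0,0)$. This identity extends $D$ holomorphically to the strip, with $|D|\le C\xi$. The second equation in \eqref{modes} is then
\[
a\gamma p_*D\hat\eta=\Lambda_kw_F-\hat G .
\]

\textbf{2.} Cauchy's estimate gives $|\partial_kD|\le C\xi$ in a smaller strip. By \eqref{ell}, $|D|\ge\xi/C$ for large $\xi$ and small $|\operatorname{Im}k|$. We may thus fix $\mu>0$ so that the zeros of $D$ in $|\operatorname{Im}k|\le2\mu$ are exactly the points of $\cZ$. On the lines $\operatorname{Im}k=\pm2\mu$ we have $|D|\ge\xi/C$, and so
\[
\xi^{1/2}|\hat\eta|+\|\nabla_kw\|\le C(\|\hat{\mathbf F}\|+|\hat G|).
\]

Take $l=0$; the general case follows by translation. Define $\cS F$ by inverting the transform along $\operatorname{Im}k=-2\mu$, and $\cS F-\cV F$ by inverting it along $\operatorname{Im}k=2\mu$. Both are real, and Plancherel's theorem gives
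\[
\|e^{-2\mu x}\cS F\|_{L^2}+\|e^{2\mu x}(\cS F-\cV F)\|_{L^2}\le C\|F\| .
\]
Their difference $\cV F$ is a sum of residues at the simple zeros of $D$. Hence $\cV F\in\mathbb W$ and $\|\cV F\|\le C\|F\|$.

If $F$ is mollified in $(x,\theta)$, then $\eta$ is smooth, and $\phi^\pm\in C^{2,\alpha}$ by regularity for the conormal problem. Lemma~\ref{lem-sch} then gives the estimates in (i), uniformly in the mollification. Passing to the limit proves (i).

\textbf{3.} In (ii), each mode $m$ of $W$ is tempered in $x$, and its transform solves the homogeneous system \eqref{modes} in distributions on $\R$. The form in \eqref{modes} has an inverse that is smooth in $k\in\R$. Hence $w=\hat\eta w_1$ and $D\hat\eta=0$. Since the zeros are simple, $\hat\eta$ is a sum of Dirac masses on $\cZ$, and so $W\in\mathbb W$.
\end{proof}

\subsection{A conserved helical flux}
With $\nu$ from \eqref{S}, let $\mathbf Y=\be_x+\nu r\be_\theta$ and $Y=\mathbf Y\cdot\nabla=\partial_x+\nu\partial_\theta$. A subscript $x$ on a set denotes its cross-section. For the flow determined by a small $W$, define
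\[
\cH(x)=\int_{\N_x}\big(\rho u_x\,Y\varphi+p-p_0\big),
\]
where $p_0$ means $p_0^-$ for $r<a$ and $p_0^+$ for $r>a$. Define also
\begin{align*}
\mathcal P(v)&=\int_{\Omega_x}(\A\nabla\phi\cdot\be_x)v+\int_{\Gamma_x}\eta[\rho_0u_0v],\\
\mathcal J&=\int_{\Omega_x}\A\nabla\phi\cdot\nabla\phi+\int_{\Gamma_x}\big(2\eta[\rho_0T\phi]+q\eta^2\big),
\end{align*}
and the quadratic form $\cH_2(W)(x)=\mathcal P(Y\phi)-\frac12\mathcal J$.

\begin{lemma}\label{lem-flux}
\begin{itemize}
\item[(i)] Let $W$ be small and solve $\mathcal LW=\cF(W,b)$ on an interval of $x$ where $R$ is constant. Then $\cH$ is constant there, and at each integer $n$ of the interval
\[
|\cH(n)-\cH_2(W)(n)|\le C(\sigma+|W|_n)|W|_n^2 .
\]
\item[(ii)] If $\mathcal LW=0$ on an interval of $x$, then $\cH_2(W)$ is constant there.
\item[(iii)] If $V\in\mathbb W$, then $\cH_2(V)=-\|V\|^2$. Consequently, for any $W$,
\begin{equation}\label{coerc}
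\|V\|\le C\big(|\cH_2(W)(n)|^{1/2}+|W-V|_n\big).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $\nabla\mathbf Y$ is antisymmetric, the field $\rho\bu(\bu\cdot\mathbf Y)+p\mathbf Y$ is divergence free in distributions. It is tangent to a circular wall, so its flux through $\N_x$ is constant. Next, $\bu\cdot\mathbf Y-Y\varphi=\bu_0\cdot\mathbf Y$ is constant in each layer, and each layer has constant mass flux. Hence $\cH$ is constant.

By \eqref{Taylor}, in $\N^\pm$ we have
\[
\rho u_xY\varphi+p=p_0^\pm+\rho_0(u_0Y-T)\varphi+(\A\nabla\varphi\cdot\be_x)Y\varphi-\tfrac12\A\nabla\varphi\cdot\nabla\varphi+O(|\nabla\varphi|^3).
\]
We integrate each term, up to errors of the stated size. The quadratic terms give the two integrals over $\Omega_x$ in $\cH_2$. The term $p_0^\pm-p_0$ gives
\[
\int_{\mathbb T}\int_a^{g_D}(p_0^--p_0^+)r\,dr\,d\theta=-\frac q2\int_{\Gamma_x}\eta^2+O(|W|_n^3).
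\]
Finally, $\rho_0(u_0Y-T)=h(r)\partial_\theta$ for a radial function $h$. Let $K^\pm(r)=\int_a^rh^\pm(s)s\,ds$. By Stokes' theorem, the linear term gives $\int_{\mathbb T}[K(g_D)\partial_\theta\phi]\,d\theta$; the wall contributes nothing because $R$ is constant. Up to a cubic error this equals $\int_{\Gamma_x}\eta[\rho_0(u_0Y-T)\phi]$. The sum of these terms is $\cH_2(W)$.

(ii) Test \eqref{lin} with $Y\phi$ times a compactly supported function of $x$. This yields
\[
\frac d{dx}\mathcal P(Y\phi)=\int_{\Omega_x}\A\nabla\phi\cdot\nabla Y\phi+\int_{\Gamma_x}\eta[\rho_0TY\phi].
\]
The derivative $d\mathcal J/dx$ is obtained by applying $Y$ to the integrands of $\mathcal J$. Since the background is invariant under $Y$ and $[\rho_0T\phi]+q\eta=0$, the result is twice the right-hand side above.

(iii) By (ii), $\cH_2(V)$ equals its mean over $x\in\R$. Distinct modes are orthogonal in this mean. So $\cH_2(V)$ is the sum over $\cZ$ of $|z_{km}|^2$ times the Hermitian version of $\cH_2$ at $W_{km}$, which is
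\[
(k+\nu m)\operatorname{Re}\mathcal P(i\phi)-\tfrac12\mathcal J .
\]
For $(\phi,\eta)=(f(r),1)e^{i(kx+m\theta)}$, denote the Hermitian version of $\mathcal J$ by $\mathcal J_k(f)$. Differentiation with $f$ fixed gives $\partial_k\mathcal J_k(f)=2\operatorname{Re}\mathcal P(i\phi)$. The Euler--Lagrange equation of the convex functional $\mathcal J_k$ is the first equation of \eqref{modes} with $\hat{\mathbf F}=0$ and $\hat\eta=1$. Therefore
\[
\min_f\mathcal J_k(f)=2\pi a(\Lambda_kw_1+q)=-2\pi a^2\gamma p_*D(k,m),
\]
and at a point of $\cZ$ the minimizer is the profile of $W_{km}$. There $\mathcal J=0$. Differentiating the minimum in $k$ gives $\operatorname{Re}\mathcal P(i\phi)=-\pi a^2\gamma p_*\partial_kD$. By \eqref{Vnorm}, $\cH_2(V)=-\|V\|^2$.

Estimate \eqref{coerc} now follows from
\begin{equation}\label{bil}
|\cH_2(W)(n)-\cH_2(V)|\le C|W-V|_n\big(\|V\|+|W-V|_n\big).\qedhere
\end{equation}
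\end{proof}

\section{Free boundary problem in the infinitely long nozzle}\label{sec-proof}

\subsection{Proof of Theorem~\ref{thm-main}(a)}
We solve a truncated problem, remove the truncation, and then prove uniqueness.

\textbf{1.} Let $\mathcal X$ be the Banach space of all $W$ with $\sup_ne^{-\mu n}|W|_n<\infty$. For small $\epsilon>0$ define
\[
F_l=\zeta_l\,\cF\big(\min\{1,\epsilon/|W|_l\}\,W,\ b\big),\qquad \mathcal K_\epsilon(W)=\sum_{l\in\mathbb Z}\cS F_l .
\]
The radial retraction used here is $2$-Lipschitz for $|\cdot|_l$. By Lemma~\ref{lem-lin},
\[
|\cS F_l|_n\le C\min\{1,e^{2\mu(n-l)}\}\|F_l\|,\quad\text{and}\quad \sum_l\min\{1,e^{2\mu(n-l)}\}e^{\mu l}\le Ce^{\mu n}.
\]
By \eqref{quad}, $\mathcal K_\epsilon$ has Lipschitz constant $C(\epsilon+\sigma)$ on $\mathcal X$. Since $|b|_l=0$ for $l\le-2$, we also have $\|\mathcal K_\epsilon(0)\|_{\mathcal X}\le C\sigma$. For small $\epsilon$ and $\sigma$, there is thus a unique fixed point $W$, and
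\begin{equation}\label{up}
|W|_n\le C\sigma e^{\mu n}.
\end{equation}

\textbf{2.} We may assume $\sigma>0$. Take $\epsilon=\sqrt\sigma$. Then \eqref{quad} and \eqref{up} give $\|F_l\|\le C\sigma\min\{1,e^{\mu l}\}$. Set $V_n=\sum_{l<n}\cV F_l\in\mathbb W$. We have
\begin{equation}\label{split}
\begin{gathered}
W-V_n=\sum_{l<n}(\cS-\cV)F_l+\sum_{l\ge n}\cS F_l,\\
|W-V_n|_n\le C\sum_le^{-2\mu|n-l|}\|F_l\| .
\end{gathered}
\end{equation}
Hence, for every $n$,
\begin{equation}\label{slow}
|W-V_n|_n\le C\sigma,\qquad \|V_{n+1}-V_n\|\le C\sigma .
\end{equation}

\textbf{Claim:} There is a constant $K$ such that $\|V_n\|\le K\sigma$ for all $n$, provided that $\sigma$ is small.

\begin{proof}[Verification of Claim]
Fix an integer $n_0\ge L_0+2$. For $n\le n_0$ the bound holds once $K$ is large. Suppose that it holds up to some $n\ge n_0$. By \eqref{slow},
\[
|W|_l\le C(K+1)\sigma\le\sqrt\sigma\quad\text{for }l\le n+3,
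\]
if $\sigma$ is small in terms of $K$. The truncation is inactive for these $l$, so $\mathcal LW=\cF(W,b)$ on $x<n+3$. Lemma~\ref{lem-flux}(i) and \eqref{up} give $|\cH(n+1)|=|\cH(n_0)|\le C\sigma^2$. Therefore
\[
|\cH_2(W)(n+1)|\le C\sigma^2+C(K+1)^3\sigma^3 .
\]
If $(K+1)^3\sigma\le1$, then \eqref{coerc} and \eqref{slow} yield $\|V_{n+1}\|\le C_1\sigma$, with $C_1$ independent of $K$. Choosing first $K\ge C_1$ and then $\sigma_1$ closes the induction.
\end{proof}

It follows that $|W|_n\le C\sigma\le\epsilon$ for all $n$. So $W$ solves \eqref{nonlin}, and with \eqref{up} we obtain both estimates in (a). The flow is subsonic because it is close to the background.

\textbf{3.} We use an elementary fact. Suppose that a bounded sequence $s_n\ge0$ satisfies
\begin{equation}\label{gron}
s_n\le\varepsilon\sum_le^{-2\mu|n-l|}s_l+Ae^{\pm\mu n},\qquad\text{where }\ \varepsilon\sum_le^{-\mu|l|}\le\tfrac12 .
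\end{equation}
Then $s_n\le2Ae^{\pm\mu n}$, as one sees by iterating the inequality.

Let $W$ be any solution of \eqref{nonlin} with $\sup_n|W|_n\le\delta$, where $\sigma\le\delta$ and $\delta$ is small. Put $F_l=\zeta_l\cF(W,b)$. For each $n$, the series on the right of the first line of \eqref{split} converges locally, grows at most linearly in $x$, and has the same image under $\mathcal L$ as $W$. By Lemma~\ref{lem-lin}(ii), \eqref{split} holds for some $V_n\in\mathbb W$.

The upstream condition gives $\cH=0$ on $x\le0$. Hence $|\cH_2(W)(n)|\le C\delta|W|_n^2$ for $n\le0$. By \eqref{coerc},
\[
|W|_n\le C\sqrt\delta\,|W|_n+C|W-V_n|_n\quad\text{for }n\le0 .
\]
We absorb the first term and use \eqref{split} and \eqref{quad}. This gives
\[
|W|_n\le C\delta\sum_le^{-2\mu|n-l|}|W|_l+Ce^{\mu n},
\]
which is trivially true for $n>0$ as well. By \eqref{gron}, $W\in\mathcal X$.

Now $W-\sum_l\cS F_l$ belongs to $\mathbb W$ by Lemma~\ref{lem-lin}(ii), and it tends to zero upstream. So it vanishes, and $W$ is a fixed point of $\mathcal K_\delta$. By Step~1 this fixed point is unique. \qed

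\begin{remark}
Suppose that $R$ has period $2\pi/N$ in $\theta$. The whole proof can then be carried out among flows with this symmetry, and \eqref{S} is needed only for $m\in N\mathbb Z$. For large $N$, \eqref{ell} leaves only $m=0$. In that case $k\lambda_k=2\int\varrho Qf^2r\,dr<2\lambda$, so $k\,\partial_kD>0$ for $k\ne0$. Thus every subsonic background with $\kappa\ne0$ and $D(0,0)\ne0$ satisfies (a) in the class of $N$-fold symmetric walls and flows, for all large $N$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm-main}(b) and (c)}
Suppose that $\cZ=\emptyset$, so that $\cV=0$. Let $b_\infty=(R_\infty^2-1)/2$. The map $W\mapsto\sum_l\cS(\zeta_l\cF(W,b_\infty))$ is a contraction on a small ball for the norm $\sup_n|W|_n$. Its fixed point $W^\infty$ has size $O(\sigma)$. By Lemma~\ref{lem-lin}(ii), it is the only small bounded solution of $\mathcal LW=\cF(W,b_\infty)$.

Hence $W^\infty$ is invariant under translations in $x$ and rotations about the axis. It follows that $\eta^\infty$ and $\partial_x\phi^{\infty,\pm}$ are constants and that $\partial_\theta\phi^\infty=0$. The mass equation and the slip condition then give $\partial_r\phi^\infty=0$. So $W^\infty$ is a cylindrical state of the asserted form. By Lemma~\ref{lem-lin}(i) and \eqref{quad}, the sequence $s_n=|W-W^\infty|_n$ satisfies
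\[
s_n\le C\sigma\sum_le^{-2\mu|n-l|}s_l+C\sigma e^{-\mu n}.
\]
Now \eqref{gron} proves (b).

For (c), let $R^2=1+2tb$ and allow constants to depend on $b$. Put
\[
W^1=\sum_l\cS(\zeta_lF_b),\qquad V^1=\sum_l\cV(\zeta_lF_b).
\]
By \eqref{force} and the hypothesis on $b$, one of the residues defining $V^1$ is nonzero. So $V^1\ne0$. Since $|W^1-V^1|_n\to0$ as $n\to+\infty$, Lemma~\ref{lem-flux}(ii) and (iii) give $\cH_2(W^1)(n_0)=-\|V^1\|^2$. By \eqref{quad} and part (a), $|W-tW^1|_{n_0}\le Ct^2$. Hence
\[
\cH(n)=\cH(n_0)=-t^2\|V^1\|^2+O(|t|^3)\quad\text{for }n\ge n_0 .
\]
For $l\ge n_0$ we have $\|F_l\|\le Ct^2$. So \eqref{split} gives $|W-V_n|_n\le Ct^2$ for large $n$. By Lemma~\ref{lem-flux} and \eqref{bil},
\[
\|V_n\|^2=t^2\|V^1\|^2+O(|t|^3)\quad\text{for large }n .
\]
By \eqref{D0m} and \eqref{S}, every point of $\cZ$ has $k\ne0$. Thus $\sup_{|x-n|\le2}|\partial_x\eta|$ is a norm on $\mathbb W$, equivalent to $\|\cdot\|$ uniformly in $n$. Since $g_D\partial_xg_D=a\partial_x\eta$, (c) follows. \qed

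\subsection{Proof of Theorem~\ref{thm-non}}
Now $\kappa=0$. Thus $q=0$ and $T=u_0\partial_x$, and $\rho_0$ and $\A$ are constant in each layer. Put $A_\pm=\rho^\pm(u^\pm)^2=\gamma p_*M_\pm^2$, so that $A_-\ne A_+$.

\textbf{1.} We first solve the linear problem for $b\in\mathcal B$. The factor $k^2$ cancels in \eqref{force}, so we define $\eta^1$ by
\[
\hat\eta^1=\Theta\hat b,\qquad \Theta(k,m)=\frac{f^+(1)}a\cdot\frac{A_+/\lambda^+}{A_-/\lambda^-+A_+/\lambda^+}>0 .
\]
In the variable $\log r$, the function $f^+$ solves $f''=r^2Qf$ with $r^2Q\ge(k^2+m^2)/C$, and $f'=0$ at $r=1$. Comparison with a hyperbolic cosine gives $\Theta\le Ce^{-\xi/C}$. Hence $\eta^1$ lies in every Sobolev space $H^s(\Gamma)$.

By the Lax--Milgram theorem there is $\phi^1$, with $\nabla\phi^1\in L^2(\Omega)$, such that
\[
\int_\Omega\big(\A\nabla\phi^1+\mathbf d(a\chi\eta^1+\chi_{\rm w}b)\big)\cdot\nabla v=0\quad\text{whenever }\nabla v\in L^2(\Omega).
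\]
Local Schauder estimates show that $W^1=(\nabla\phi^1,\eta^1)$ satisfies $\sum_n|W^1|_n^2\le C\|b\|_{2,\alpha}^2$. By \eqref{traces} and the choice of $\Theta$, the tangential gradient of $[\rho_0u_0\phi^1]$ vanishes. After adding a constant we have
\begin{equation}\label{P}
\rho^-u^-\phi^{1,-}=\rho^+u^+\phi^{1,+}=:P,\qquad \partial_r\phi^{1,\pm}=u^\pm\partial_x\eta^1\qquad\text{on }\Gamma .
\end{equation}

\textbf{2.} Let $\mathbf X$ be a smooth divergence-free field, independent of $x$, with $\mathbf X\cdot\be_x=0$. We take it equal to $(0,1,0)$ for $r\le a$ and equal to zero for $r\ge(1+a)/2$. Define the continuous quadratic form
\[
\mathcal I(b)=\int_\Omega\rho_0\,\nabla\phi^1\otimes\nabla\phi^1:\nabla\mathbf X\qquad(b\in\mathcal B).
\]
The tensor $\mathbb M_{ij}=(\A\nabla\phi^1)_i\partial_j\phi^1-\frac12\delta_{ij}\A\nabla\phi^1\cdot\nabla\phi^1$ satisfies $\partial_i\mathbb M_{ij}=0$ in each layer. Therefore
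\[
\mathcal I(b)=\int_\Omega\mathbb M_{ij}\partial_iX_j=\int_\Gamma\big([\mathbb M_{rr}]\cos\theta-[\mathbb M_{r\theta}]\sin\theta\big).
\]
By \eqref{P}, $[\mathbb M_{r\theta}]=0$ and
\[
2\mathbb M_{rr}^\pm=A_\pm(\partial_x\eta^1)^2-\frac{|\nabla_\Gamma P|^2}{A_\pm}+\frac{(\partial_xP)^2}{\gamma p_*}.
\]
The last term has no jump, and so
\begin{equation}\label{I}
\mathcal I(b)=\frac{A_--A_+}2\int_\Gamma\Big((\partial_x\eta^1)^2+\frac{|\nabla_\Gamma P|^2}{A_-A_+}\Big)\cos\theta .
\end{equation}

Let $b=h(x)(1+\cos\theta)$ with $h\not\equiv0$. Only products of the modes $m=0$ and $m=\pm1$ contribute to \eqref{I}. By \eqref{traces}, $\widehat{\partial_xP}=-aA_-k^2\hat\eta^1/\lambda^-$. So the integral in \eqref{I} is a positive multiple of
\[
\int_\R k^2\,\Theta(k,0)\Theta(k,1)\Big(1+\frac{a^2A_-k^2}{A_+\lambda^-(k,0)\lambda^-(k,1)}\Big)|\hat h(k)|^2dk>0 .
\]
Hence $\mathcal I(b)\ne0$. The zero set of a nonzero continuous quadratic form is closed and has empty interior. Thus $\mathcal O=\{b\in\mathcal B:\mathcal I(b)\ne0\}$ is open and dense.

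Fix $b\in\mathcal O$; from now on constants may depend on $b$. Suppose that $0<|t|\le\delta$ and that Problem~\ref{prob} with $R^2=1+2tb$ has a solution with $\E_\R\le\delta$. We derive a contradiction for small $\delta$.

\textbf{3.} \textbf{Claim:} If $Z\in C^1(\Gamma)$ vanishes for $|x|\ge L$, then
\begin{equation}\label{null}
\Big|\int_\Gamma Z\,[\rho_0u_0\partial_x\phi]\Big|\le C\|Z\|_{C^1}\int_{\Omega\cap\{|x|<L\}}|\nabla\phi|^2 .
\end{equation}

\begin{proof}[Verification of Claim]
Test the momentum equation with $\mathbf Z=r^{-1}\chi(r)Z\be_r$:
\[
\int_\N\big(\rho\bu\otimes\bu+(p-p_*)I\big):\nabla\mathbf Z=0 .
\]
Since $\mathbf Z\cdot\be_x=0$, \eqref{Taylor} shows that the integrand equals
\[
\frac{\rho_0u_0}r\big(\partial_x(\chi Z)\partial_r\varphi-\partial_r(\chi Z)\partial_x\varphi\big)+O\big(|\nabla\mathbf Z||\nabla\varphi|^2\big).
\]
The expression in the first parentheses is a Jacobian in $(x,r)$. Apply Green's formula for each $\theta$, on each side of the interface, where $\chi=1$. The first term integrates to $-\iint Z[\rho_0u_0\partial_x\phi]\,dx\,d\theta$. This proves \eqref{null}.
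\end{proof}

\textbf{4.} We compare the solution with $tW^1$. The Piola transform of the constant field $\rho_0\bu_0$ is exactly $\rho_0\bu_0+\mathbf d(y)$. Hence
\[
\mathbf j-\rho_0\bu_0=\A\nabla\phi+\mathbf d(y)+\mathbf E,\qquad |\mathbf E|\le C\delta|\nabla\phi| .
\]
Set $\psi=\phi-t\phi^1$ and $\vartheta=\eta-t\eta^1$, so that $\|\vartheta\|_{C^1}\le C\delta$. By \eqref{mass} and Step~1, for every test function $v$,
\begin{equation}\label{diff}
\int_\Omega(\A\nabla\psi+\mathbf E)\cdot\nabla v+\int_\Gamma\vartheta\,[\rho_0u_0\partial_xv]=0 .
\end{equation}

Let $h_L(x)\in[0,1]$ be smooth, equal to $1$ for $|x|\le L$ and to $0$ for $|x|\ge L+1$, with $|h_L'|\le2$. Let $\bar\psi(x)$ be the mean of $\psi$ over the cross-section of the layer, and take
\[
v=h_L(\psi-\bar\psi)+\int_0^xh_L\bar\psi',\qquad\text{so that}\quad \nabla v=h_L\nabla\psi+h_L'(\psi-\bar\psi)\be_x .
\]
Put $e_L=\sup_{L\le|x|\le L+1}|\nabla\psi|$, which is bounded in $L$. The terms of \eqref{diff} that contain $h_L'$ are $O(e_L)$. By \eqref{P}, $[\rho_0u_0\partial_x\psi]=[\rho_0u_0\partial_x\phi]$. So we may apply \eqref{null} with $Z=h_L\vartheta$, and obtain
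\[
\int_{\{|x|<L\}}|\nabla\psi|^2\le C\delta\int_{\{|x|<L+1\}}\big(|\nabla\psi|^2+t^2|\nabla\phi^1|^2\big)+Ce_L .
\]
For small $\delta$, absorption gives
\[
\int_{\{|x|<L\}}|\nabla\psi|^2\le C\delta t^2+Ce_L .
\]
In particular $\nabla\psi\in L^2(\Omega)$. Since $\nabla\psi$ is uniformly Lipschitz in each layer, $e_L\to0$. Letting $L\to\infty$, we find
\begin{equation}\label{close}
\|\nabla\phi-t\nabla\phi^1\|_{L^2(\Omega)}\le C\sqrt\delta\,|t|,\qquad \nabla\phi\to0\ \text{ uniformly as }|x|\to\infty .
\end{equation}

\textbf{5.} Test the momentum equation with the divergence-free field $h_L\mathbf X$. The pressure drops out, and
\[
\int_\N h_L\,\rho\,\nabla\varphi\otimes\nabla\varphi:\nabla\mathbf X+\int_\N h_L'\,\rho u_x\,\nabla\varphi\cdot\mathbf X=0 .
\]
By \eqref{close}, the second integral tends to zero as $L\to\infty$. We change variables by $\Phi$ in the first and use \eqref{close} again. This yields
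\[
0=\int_\N\rho\,\nabla\varphi\otimes\nabla\varphi:\nabla\mathbf X=t^2\mathcal I(b)+O(\sqrt\delta\,t^2).
\]
Since $t\ne0$ and $\mathcal I(b)\ne0$, this is impossible for small $\delta$. The proof of Theorem~\ref{thm-non} is complete. \qed

\end{document}
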